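# On oplax $n$-functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define normalised oplax $n$-functors between strict $n$-categories for every $1\le n\le\infty$ and give a formula for their composition. We prove that the Street nerve identifies them with the simplicial morphisms sending an explicit class of simplices to thin simplices. This extends to all dimensions a theorem of Gagna for $n=3$. We obtain a strictification for every source, and we prove that every $1$-category is Thomason equivalent to its strictification, which settles a conjecture of Gagna. For $n\ge4$ this last statement fails for $2$-categories.

## Introduction

Street [Str87] attached to every strict $\infty$-category $A$ a simplicial set $NA$, whose $m$-simplices are the $\infty$-functors from the oriental $\mathcal O_m$ to $A$. The $\infty$-functors that $N$ sends to weak homotopy equivalences are the *Thomason equivalences*. Gagna [Ga18] proved that $n$-categories up to Thomason equivalence model homotopy types for every $1\le n\le\infty$. A recent preprint [OA26] constructs the corresponding model structures, which Ara and Maltsiniotis had conjectured.

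The functor $N$ is not full. For $2$-categories the additional morphisms have an algebraic meaning: they are the normalised oplax $2$-functors [BFB05]. Street proposed to take simplicial morphisms as the definition of such functors in higher dimension [Str09]. Gagna [Ga20] observed that in dimension $3$ these morphisms need not respect the underlying $3$-graphs. He defined normalised oplax $3$-functors by a list of data and fourteen coherences, indexed by trees. His main theorem identifies them with the simplicial morphisms that trivialise three families of $3$-simplices, and so shows that they compose. The proof treats the coherences one at a time. We know of no algebraic definition in any dimension above $3$.

The aim of this paper is to treat all dimensions at once. For us, a normalised oplax $\infty$-functor $F\colon A\to B$ is a family of $\infty$-functors
$$A(a_0,a_1)\otimes I\otimes A(a_1,a_2)\otimes\cdots\otimes I\otimes A(a_{p-1},a_p)\longrightarrow B(Fa_0,Fa_p),$$
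where $\otimes$ is the Gray tensor product and $I$ is the category $0\to1$. At the end $0$ of a copy of $I$ one composes in $A$, and at the end $1$ one composes in $B$. Such families are composed by cutting each interval in two.

Call a simplex *thin* if its principal cell is an identity. Call it *slender* if it has an edge $\{j,j+1\}$ such that every face spanned by consecutive vertices and containing this edge is thin. Our main result, Theorem 3.5, is the following.

> For every $1\le n\le\infty$, the nerve is a bijection from the normalised oplax $n$-functors $A\to B$ onto the simplicial morphisms $NA\to NB$ that send slender simplices to thin simplices.

For $n=3$ we recover Gagna's category. The theorem is an oplax counterpart of Verity's theorem [Ve08] that strict functors are the morphisms preserving all thin simplices.

We then study strictification. Every $n$-category $A$ has a strictification $\tilde A$, which classifies the normalised oplax $n$-functors out of $A$. We prove that $\tilde A\to A$ is a Thomason equivalence for every $1$-category $A$ and every $n$ (Theorem 4.2). For posets this is due to Ara and Maltsiniotis [AM15]. The conjecture in the last section of [Ga20] follows, in every dimension.

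Two natural strengthenings are false when $n\ge4$. A simplicial morphism need not be an oplax functor even if the target has no non-trivial invertible cell (Example 2.1.3). Moreover, $\tilde A\to A$ need not be a Thomason equivalence when $A$ is a $2$-category (Proposition 4.4). We leave open whether it is always one when $n=3$.

Our axioms are modelled on Vogt's homotopy coherent diagrams [Vo73] and on the Boardman–Vogt resolution relative to an interval [BM06]. The link between cubes and the hom-categories of orientals goes back to Kapranov and Voevodsky [KV91]; see also [BG16]. The operators of §2.3 are relatives of Steiner's fillers [Ste07]. The base change along slices in §4 is similar to an argument of Guetta [Gu21].

**Notations and Terminology.** All $\infty$-categories are small and strict. An $n$-category is an $\infty$-category whose cells of dimension $>n$ are identities. We write $A(a,b)$ for the hom-$\infty$-category, $D_k$ for the $k$-disk, $[m]$ for the poset $\{0<\dots<m\}$, and $c_n$ for the left adjoint of $N$ on $n$-categories. The face of a simplex $x$ spanned by $U$ is $x_U$; it is an *interval face* if $U$ consists of consecutive vertices. The *principal cell* of $x\colon\mathcal O_m\to A$ is the image of the top atom. For $m\ge1$, the simplex is *thin* if this cell is an identity. The results that we borrow are stated in the appendix.

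## 1. Normalised oplax $\infty$-functors

### 1.1. Definition

**1.1.1.** Let $\mathbf a=(a_0,\dots,a_p)$ be a sequence of objects of $A$, of *length* $p\ge1$. We set
$$A[\mathbf a]=A(a_0,a_1)\otimes I\otimes A(a_1,a_2)\otimes\cdots\otimes I\otimes A(a_{p-1},a_p).$$
An $\infty$-functor on $A[\mathbf a]$ is written $F(x_1,t_1,x_2,\dots,t_{p-1},x_p)$, and the variable $t_i$ is *attached* to $a_i$. In our formulas variables are never repeated or permuted. They may be dropped, since the unit of $\otimes$ is terminal. Each formula is therefore an equality of $\infty$-functors defined on a tensor product.

We write $x\cdot y$ and $s\vee t$ for the composites
$$A(a,b)\otimes A(b,c)\to A(a,b)\times A(b,c)\to A(a,c),\qquad I\otimes I\to I\times I\xrightarrow{\max}I.$$
We write $\mathrm{id}$ for an identity $1$-cell, and $u,v$ for strings of variables.

**Definition 1.1.2.** A *normalised oplax $\infty$-functor*, or *oplax functor*, $F\colon A\to B$ consists of a map on objects and of *components* $F\colon A[\mathbf a]\to B(Fa_0,Fa_p)$, one for each sequence $\mathbf a$, such that:

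- **(C0)** $F(u,x,0,y,v)=F(u,x\cdot y,v)$;
- **(C1)** $F(u,1,v)=F(u)\cdot F(v)$;
- **(N)** $F(\mathrm{id})=\mathrm{id}$, $\ F(\mathrm{id},t,v)=F(v)$, $\ F(u,t,\mathrm{id})=F(u)$, and $F(u,s,\mathrm{id},t,v)=F(u,s\vee t,v)$.

If $A$ and $B$ are $n$-categories, we speak of a *normalised oplax $n$-functor*.

**1.1.3.** Let us translate this into trees. Cells $x_1,\dots,x_p$ of $A$ of dimensions $d_i\ge1$, $0$-composable in this order, define an $\infty$-functor $D_{d_1-1}\otimes I\otimes\cdots\otimes D_{d_p-1}\to A[\mathbf a]$. The image of the top atom under $F$ is a cell $F[x_1|\cdots|x_p]$ of $B$ of dimension $d_1+\dots+d_p$. It is the datum attached to the tree with $p$ linear branches, of lengths $d_i$, at its root. These cells determine $F$.

For example, for $2$-cells $\alpha\colon f\to f'$ and $\beta\colon g\to g'$ we get
$$\begin{aligned}
F[f|g]&\colon F(g*_0f)\to Fg*_0Ff,\\
F[\alpha|g]&\colon (Fg*_0F\alpha)*_1F[f|g]\to F[f'|g]*_1F(g*_0\alpha),\\
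F[f|\beta]&\colon F[f|g']*_1F(\beta*_0f)\to(F\beta*_0Ff)*_1F[f|g].
\end{aligned}$$
These are the orientations of [Ga20]. The last two are opposite because of the sign in the differential of a tensor product. If $B$ is an $n$-category, the cells attached to trees with $n+1$ edges become equations. Trees that branch above the root only give equations, which express functoriality in each variable.

**1.1.4.** Suppose that $A$ has objects $0,\dots,p$, that $A(i,i)$ is terminal, and that $A(i,j)$ is empty for $i>j$. Then components given for the strictly increasing sequences, and satisfying (C0) and (C1), extend uniquely to an oplax functor.

Indeed, (N) forces us to take the maximum of the variables attached to a repeated object, and to drop those attached to the first or last object. The extension satisfies (C0) because $0\vee t=t$. It satisfies (C1) because $1\vee t=1$ and because, after the cut, the other variables attached to that object are dropped.

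### 1.2. Composition

**1.2.1.** Let $J=[2]=I\amalg_{D_0}I$, and let $\delta\colon I\to J$ be the long edge. Replace each factor $I$ of $A[\mathbf a]$ by $J$. The result is glued from $2^{p-1}$ copies of $A[\mathbf a]$, which we call *pieces*. A piece is indexed by the set $S=\{i_1<\dots<i_r\}$ of those $i$ for which $t_i$ lies in the second half of $J$.

Given oplax functors $F\colon A\to B$ and $G\colon B\to C$, define on this piece
$$M=G\bigl(F(w_0),t_{i_1},F(w_1),\dots,t_{i_r},F(w_r)\bigr),$$
where $w_0,\dots,w_r$ are the strings of variables separated by $t_{i_1},\dots,t_{i_r}$. Two adjacent pieces agree on their common face by (C1) for $F$ and (C0) for $G$. We define $GF$ by restricting $M$ along $\delta$ in each interval.

**Proposition 1.2.2.** *This composition makes $n$-categories and normalised oplax $n$-functors into a category $\widetilde{n\text{-}\mathcal Cat}$, which contains $n\text{-}\mathcal Cat$ as a subcategory.*

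*Proof.* Axiom (C0) for $GF$ follows from (C0) for $F$, and (C1) from (C1) for $G$.

We next check (N) for $M$, using the maximum of $J$. This suffices because $\delta$ preserves maxima. Consider $M(u,s,\mathrm{id},t,v)$. If $s$ and $t$ both lie in the first half, use (N) for $F$. If both lie in the second half, use $F(\mathrm{id})=\mathrm{id}$ and (N) for $G$. Otherwise (N) for $F$ drops the variable in the first half, and the other one is $s\vee t$. The remaining identities of (N) follow in the same way.

For three oplax functors $F,G,H$, use $[3]=I\amalg_{D_0}I\amalg_{D_0}I$ in place of $J$. On each piece, apply $F$ to the maximal strings whose interval variables lie in the first third. Then apply $G$ to the maximal strings whose remaining interval variables lie in the second third, and finally apply $H$. Both $H(GF)$ and $(HG)F$ are the restriction of this $\infty$-functor along the long edge of $[3]$.

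A strict functor $f$ has components $f(x_1\cdot\ldots\cdot x_p)$. If $F$ is strict, then by (C0) the $\infty$-functor $M$ is the evident precomposite of $G$, with the first half of each $J$ collapsed. If $G$ is strict, then by (C1) it is the evident postcomposite of $F$, with the second halves collapsed. Both collapses are retractions of $\delta$. Hence composition with a strict functor is the evident one, and the unit laws follow. ∎

### 1.3. From cellular to simplicial

**1.3.1.** We define an oplax functor $\iota\colon[m]\to\mathcal O_m$, which is the identity on objects. Its component at $i_0\le\dots\le i_p$ is an $\infty$-functor $I^{\otimes(p-1)}\to\mathcal O_m(i_0,i_p)$, that is, an $\infty$-functor $\Sigma I^{\otimes(p-1)}\to\mathcal O_m$. We give it on chains.

A basis element of $I^{\otimes(p-1)}$ is a word $w$ in the letters $0,e,1$, attached to $i_1,\dots,i_{p-1}$. Its degree $|w|$ is the number of letters $e$. Cut the sequence at the letters $1$ into *blocks*. Each block gives a simplex, spanned by its two ends and by its vertices marked $e$. Let $\iota(w)$ be the sum of those of these simplices that have dimension $|w|+1$, degenerate simplices being zero.

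This is a chain map. Suppose that all the letters $e$ lie in one block and that $|w|=r\ge2$. Replacing the $l$-th of them by $0$ gives the face $d_l$, with sign $(-1)^l$. Replacing it by $1$ gives $d_0$ if $l=1$, gives $(-1)^{r+1}d_{r+1}$ if $l=r$, and gives zero otherwise. If $|w|=1$, we get the boundary of a triangle, the other blocks cancelling. If $|w|=0$, the edges telescope. If the letters $e$ lie in several blocks, replacing one of them by $0$ or by $1$ gives the same image, and these terms cancel.

Axioms (C0) and (C1) are immediate on chains. Axiom (N) holds because degenerate simplices vanish and $\vee$ kills $e\otimes e$, $e\otimes1$ and $1\otimes e$. The construction is natural in $[m]$.

**Proposition 1.3.2.** *At a strictly increasing sequence, $\iota$ sends the top atom of the cube to the atom $\langle i_0\dots i_p\rangle$. Composition with $\iota$ is a bijection from the $\infty$-functors $\mathcal O_m\to B$ to the oplax functors $[m]\to B$.*

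*Proof.* We apply the criterion of A.1 to the description (A.2.1) of the top atom. The case $p=1$ is trivial. Let $p\ge2$. In degree $0$ the images are $(i_0,i_p)$ and $\sum(i_{l-1},i_l)$, which have disjoint supports.

In degree $0<r<p-1$, suppose that a source word and a target word have the same non-zero image. They then have their letters $e$ in the same positions, and so differ at every other position. No such position lies between two letters $e$, for one of the words would have a $1$ there and its image would vanish. So there is such a position before the first $e$ or after the last. The two blocks then have different ends, a contradiction.

Given an oplax functor $F\colon[m]\to B$, we construct $f\colon\mathcal O_m\to B$ with $f\iota=F$ by induction on the atoms. Suppose that $f\iota$ and $F$ agree at the strictly increasing sequences of length $<p$. By (C0) and (C1), at a sequence of length $p$ they agree on the boundary of the cube. So we can, and must, send $\langle i_0\dots i_p\rangle$ to the image under $F$ of the top atom. The other sequences are taken care of by (N). ∎

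**1.3.3.** We identify $m$-simplices of $NA$ with oplax functors $[m]\to A$. The principal cell of $x$ is the value of its component at $(0,\dots,m)$ on the top atom. An oplax functor $G\colon A\to B$ induces a simplicial morphism $N_lG\colon NA\to NB$, $x\mapsto Gx$. By Proposition 1.2.2, $N_l$ is a functor extending $N$.

## 2. The simplicial definition

### 2.1. Simplicial oplax morphisms

**Definition 2.1.1.** An $m$-simplex $x$ of $NA$ is *slender* if there is $0\le j<m$ such that $x_{[a,b]}$ is thin whenever $a\le j<b$. A *simplicial oplax morphism* $NA\to NB$ is a simplicial morphism sending slender simplices to thin simplices.

The faces $x_{[a,b]}$ above are themselves slender. Hence such a morphism preserves slender simplices, and these morphisms compose. We denote by $n\text{-}\mathcal Cat_\Delta$ the category of $n$-categories and simplicial oplax morphisms between their nerves.

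**Proposition 2.1.2.** *Let $G\colon A\to B$ be an oplax functor and let $x$ be an $m$-simplex of $NA$. Suppose that for every subdivision $0=i_0<\dots<i_r=m$ one of the faces $x_{[i_{l-1},i_l]}$ is thin. Then $Gx$ is thin. In particular, $N_lG$ is a simplicial oplax morphism.*

*Proof.* The case $m=1$ is (N). For $m\ge2$, the pieces of $J^{\otimes(m-1)}$ correspond to the subdivisions. On each piece, $M$ is a component of $G$ precomposed with a tensor product of copies of $I$ and of components of $x$. One of the latter belongs to a thin face, of dimension $d$ say.

If $d\ge2$, this component sends the top atom of $I^{\otimes(d-1)}$ to an identity, so it factors through a $(d-2)$-category. If $d=1$, it is $\mathrm{id}$, and (N) removes one interval. In both cases $M$ factors on this piece through an $(m-2)$-category, by A.2.

The pieces generate $J^{\otimes(m-1)}$. So $M$ sends every $(m-1)$-cell to an identity, and $Gx$ is thin. A slender simplex satisfies the hypothesis, since one interval of any subdivision contains $\{j,j+1\}$. ∎

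For a submonoid $P\subset\mathbb Z$ and $k\ge1$, let $B^kP$ be the $k$-category with a single cell in each dimension $<k$ and with $P$ as its $k$-cells. A morphism $X\to NB^kP$ is a normalised $k$-cocycle on $X$ with values in $P$.

**Example 2.1.3.** Gagna shows that the $3$-cells which he asks to be trivial are always invertible [Ga20, §2]. So for a $3$-category $B$ without non-trivial invertible $3$-cells, his conditions are automatic. This has no analogue for $n\ge4$.

A non-constant simplex of $ND_2$ is an order-preserving map $[k]\times[l]^{\mathrm{op}}\to[1]$, which lists its edges between the two objects (cf. [OR19]). Equivalently, it is a shuffle of $k+1$ letters $R$, the rows, with $l+1$ letters $C$, the columns. The faces $d_0,\dots,d_k$ delete the successive letters $R$, and the remaining faces delete the successive letters $C$. The non-degenerate simplices are the alternating words. In normalised chains,
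$$d(RCRCR)=RCRC+CRCR=d(CRCRC).$$
The coboundary of the indicator function of $RCRC$ therefore takes the value $1$ on both non-degenerate $4$-simplices. It defines a non-constant morphism $ND_2\to NB^4\mathbb N$. Yet $B^4\mathbb N$ has no non-trivial invertible cell, and every oplax functor $D_2\to B^4\mathbb N$ is constant, by 1.1.4.

### 2.2. Normal simplices

**2.2.1.** Let $x$ and $y$ be simplices of $NA$, of dimensions $k$ and $l$, such that $x$ ends where $y$ starts. The chain map $\min(-,k)+\max(-,k)-\mathrm{const}_k$ is positive and defines an $\infty$-functor $\mathcal O_{k+l}\to\mathcal O_k\amalg_{D_0}\mathcal O_l$. Its composite with $(x,y)$ is the *concatenation* $x|y$.

Concatenation is associative, and $x|y$ is thin if $k,l\ge1$. An interval face of $x|y$ is a concatenation of interval faces of $x$ and $y$, or an interval face of one of them. If $k,l\ge1$, the naturality of $\iota$ and (N) give, at the sequence $(0,\dots,k+l)$,
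$$(x|y)(u,t,v)=x(u)\cdot y(v),$$
where $t$ is attached to the vertex $k$.

**2.2.2.** Let $q\colon\mathcal O_{k+1}\to\Sigma\mathcal O_k$ collapse the face $[0,k]$ to the first object and send the basis element $(U,k+1)$ to the suspension of $U$. It is injective on the latter basis elements, so by A.1 it sends their atoms to atoms. By freeness, $\Sigma\mathcal O_k$ is the quotient of $\mathcal O_{k+1}$ collapsing $\mathcal O_k$.

Consequently the $(k+1)$-simplices of $NA$ that are constant on $[0,k]$ are exactly the composites
$$\hat y\colon\mathcal O_{k+1}\xrightarrow{q}\Sigma\mathcal O_k\to A,$$
where $y$ is a $k$-simplex of some $NA(a,b)$. The simplex $\hat y$ is thin if $y$ is thin or is the vertex $\mathrm{id}$.

A simplex is *normal* if it is a vertex or is of the form $\hat y_1|\cdots|\hat y_p$. A final face $x_{[i,m]}$ of a normal simplex is normal.

**Lemma 2.2.3.** *If some $\hat y_i$ is thin, then $\hat y_1|\cdots|\hat y_p$ is slender.*

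*Proof.* Consider the first edge of $\hat y_i$. An interval face containing it is either a concatenation of two simplices of positive dimension or an initial face of $\hat y_i$. In the second case it is constant or equal to $\hat y_i$. ∎

For simplices $y_i\colon\mathcal O_{k_i}\to A(a_{i-1},a_i)$ we set
$$T_{\mathbf k}=\mathcal O_{k_1}\otimes I\otimes\cdots\otimes I\otimes\mathcal O_{k_p},\qquad T(\mathbf y)=y_1\otimes I\otimes\cdots\otimes I\otimes y_p\colon T_{\mathbf k}\to A[\mathbf a].$$

**Proposition 2.2.4.** *For every oplax functor $G\colon A\to B$, the principal cell of $G(\hat y_1|\cdots|\hat y_p)$ is the image of the top atom of $T_{\mathbf k}$ under $G\circ T(\mathbf y)$.*

*Proof.* For $0\le v\le k$, let $\gamma_v\colon I^{\otimes(k-v)}\to\mathcal O_k$ be the component of $q\iota$ at $(v,\dots,k+1)$. Setting its variable $t_{v'}$ equal to $1$ gives $\gamma_{v'}$, the earlier variables being dropped. The map $\gamma_0$ preserves the top atom, because $\iota$ and $q$ do.

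Let $x=\hat y_1|\cdots|\hat y_p$, of dimension $m$. Its vertices form consecutive groups $V_1,\dots,V_p$, $V_{p+1}=\{m\}$, and we number $V_i$ from $0$ to $k_i$ for $i\le p$. On an interval inside one group, the component of $x$ is $\mathrm{id}$. On an interval from $v\in V_i$ to a vertex of $V_{i'}$, with $i<i'$, it is
$$y_i\gamma_v\cdot y_{i+1}\gamma_0\cdot\ldots\cdot y_{i'-1}\gamma_0,$$
by 2.2.1.

Consider the piece of $J^{\otimes(m-1)}$ indexed by $S$. Let $v_i$ be the largest element of $S\cap V_i$, and let $s_i$ be the maximum of the variables attached to $S\cap V_i$. Both are $0$ if this set is empty. By (C0) and (N) for $G$, on this piece
$$M=G(y_1\gamma_{v_1},\,s_2,\,y_2\gamma_{v_2},\,\dots,\,s_p,\,y_p\gamma_{v_p}).$$
For a group with vertices $0,\dots,k$, the expressions $(s,\gamma_v)$ agree on adjacent pieces. They define $J^{\otimes(k+1)}\to I\otimes\mathcal O_k$, whose restriction along $\delta$ we denote by $\kappa\colon I^{\otimes(k+1)}\to I\otimes\mathcal O_k$. For the first group we obtain $\gamma_0$ with the second halves collapsed, which restricts to $\gamma_0$. Hence the component of $Gx$ at $(0,\dots,m)$ is
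$$G\circ T(\mathbf y)\circ(\gamma_0\otimes\kappa\otimes\cdots\otimes\kappa).$$
By A.2, it remains to see that $\kappa$ preserves the top atom.

On chains, $\delta(e)$ is the sum of the two halves of $J$. Let $w=w_0\cdots w_k$ be a word and let $E$ be the set of positions of its letters $e$. Expanding gives the following.

- If $w$ contains a $1$, the last one in position $v$, then $\kappa(w)=1\otimes(v,E)$ when $E$ lies after $v$, and $\kappa(w)=0$ otherwise.
- If $w$ contains no $1$, then $\kappa(w)=e\otimes E+0\otimes(0,E)$. The first term is absent if $E$ is empty, and the second vanishes if $0\in E$.

So the top word goes to the top basis element. Let $w$ occur in $\langle e\cdots e\rangle_r^\varepsilon$, with $r\le k$. If $\kappa(w)=1\otimes(v,E)$, then $w$ has a $1$ preceded by no $e$, so $\varepsilon=1$ by (A.2.1). A term $e\otimes E$ or $0\otimes(0,E)$ determines $w$, and hence $\varepsilon$. Thus the source and the target have images with disjoint supports, and A.1 applies. ∎

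### 2.3. Reduction to normal simplices

**2.3.1.** Fix $0\le j<k<m$ and let $\mu=\min(-,k)\colon[m]\to[m]$. Let $\sigma,\rho\colon[m+1]\to[m]$ be the identity on $[0,j]$, and put $\sigma(v)=v-1$ and $\rho(v)=\max(v-1,k)$ for $v>j$. Consider the chain map
$$\zeta_{j,k}=\rho+\mu\sigma-\mu\rho.$$
It preserves the augmentation, and it is positive. Indeed, let $U\subset[m+1]$.

- If $U$ misses $[j+1,k]$, then $\rho=\sigma$ on $U$, so $\zeta_{j,k}U=\sigma U$.
- If $U\subset[0,k+1]$, then $\mu\rho=\rho$ on $U$, so $\zeta_{j,k}U=\mu\sigma U=\sigma U$.
- Otherwise $\mu\rho$ sends two elements of $U$ to $k$, so $\mu\rho U=0$.

It therefore defines an $\infty$-functor $\mathcal O_{m+1}\to\mathcal O_m$. We call a simplicial subset $K\subset NA$ *stable* if $x\in K$ implies $x\zeta_{j,k}\in K$ for all $j,k$.

**Lemma 2.3.2.** *Every face of $x\zeta_{j,k}$ containing $\{j,j+1,j+2\}$ or $\{j,j+1,k+1\}$ is slender.*

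*Proof.* Let $U$ contain $j$, $j+1$ and $l\in\{j+2,k+1\}$, and let $V$ be an interval of $U$ containing $j$ and $j+1$. Then $\sigma V=0$. If $l\in V$, then $\rho V=0$ too, since $\rho(j+1)=\rho(l)$. If $l\notin V$, then $V\subset[0,k+1]$. In both cases $\zeta_{j,k}V=0$, so the face $V$ is thin. ∎

**Proposition 2.3.3.** *Let $K\subset NA$ be stable, and let $F,F'\colon K\to NB$ send slender simplices to thin simplices. Suppose that they agree on vertices and give the same principal cell to every normal, non-slender simplex of $K$ of dimension $\le m_0$. Then they agree in dimensions $\le m_0$.*

*Proof.* Let $1\le m\le m_0$ and suppose that they agree in dimensions $<m$. A simplex of $NB$ is determined by its boundary and its principal cell, and a thin one by its boundary. So $F$ and $F'$ agree on the slender and on the normal $m$-simplices.

Let $P_i$ be the set of $x\in K_m$ such that $x_{[i,m]}$ is normal. For $i<k\le m$, let $P_{i,k}$ be the set of $x\in K_m$ that are constant on $[i,k-1]$ and such that $x_{[k,m]}$ is normal. Then
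$$P_{i,m}\subset P_i,\qquad P_{i,i+1}=P_{i+1},\qquad P_m=K_m,$$
and $F,F'$ agree on $P_0$. By induction, it suffices to prove the following for $i<k<m$: if they agree on $P_i$ and on $P_{i,k+1}$, then they agree on $P_{i,k}$.

Let $x\in P_{i,k}$. For $i\le j\le k$, let $r_j\colon[m]\to[m]$ be the identity below $j$ and $\max(-,k)$ from $j$ on. Put
$$x^{(j)}=x\circ(r_j+\mu-\mu r_j),\qquad\text{and}\qquad z_j=x\zeta_{j,k}\quad\text{for }j<k.$$
Then $d_jz_j=x^{(j)}$, $d_{j+1}z_j=x^{(j+1)}$ and $x^{(k)}=x$. Moreover $x^{(i)}_{[i,m]}=x_{[i,k]}|x_{[k,m]}$ is normal by 2.2.2, so $x^{(i)}\in P_i$.

By the first two cases of 2.3.1, the face $d_{k+1}z_j$ is constant on $[i,k]$ and has $x_{[k+1,m]}$ as a final face. It therefore lies in $P_{i,k+1}$. The faces $d_lz_j$ with $l\notin\{j,j+1,k+1\}$ are slender by Lemma 2.3.2.

By the same lemma, $Fz_j$ and $F'z_j$ are $(j+1)$-admissible. If $F$ and $F'$ agree on $x^{(j)}$, these two simplices have the same $(j+1)$-horn. They are then equal by A.4, so $F$ and $F'$ agree on $x^{(j+1)}$. Induction on $j$ gives $Fx=F'x$. ∎

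## 3. Correspondence

Let $F\colon NA\to NB$ be a simplicial oplax morphism. We construct an oplax functor $G$ with $N_lG=F$. On objects, $G$ is $F$. We define the components of length $p$ by induction on $p$, so that they satisfy the axioms and also

$(*)$ for all $\mathbf y$, the $\infty$-functor $G\circ T(\mathbf y)$ sends the top atom to the principal cell of $F(\hat y_1|\cdots|\hat y_p)$.

Suppose this done in lengths $<p$, and fix $\mathbf a$ of length $p$.

**3.1.** Call an atom of $T_{\mathbf k}$ *inner* if all its factors in the copies of $I$ are $e$. Inner atoms are indexed by families of non-empty subsets $U_i\subset[k_i]$. The other atoms generate $\partial T_{\mathbf k}$, the union of the faces $t_i=0$ and $t_i=1$.

For each $\mathbf y$, axioms (C0) and (C1) prescribe an $\infty$-functor on each of these faces, in terms of shorter components. These prescriptions agree on intersections, by the same axioms in smaller length and by associativity. They define
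$$\partial g_{\mathbf y}\colon\partial T_{\mathbf k}\to B(Fa_0,Fa_p).$$

We shall use the following remark, proved by induction on dimension. Two $\infty$-functors on $T_{\mathbf k}$ are equal if they agree on $\partial T_{\mathbf k}$ and if, on each inner atom, they agree or both give an identity.

**Lemma 3.2.** *There is a unique extension $g_{\mathbf y}\colon T_{\mathbf k}\to B(Fa_0,Fa_p)$ of $\partial g_{\mathbf y}$ sending the inner atom $(U_1,\dots,U_p)$ to the principal cell of $F\bigl(\widehat{(y_1)_{U_1}}\,|\cdots|\,\widehat{(y_p)_{U_p}}\bigr)$.*

*Proof.* We argue by induction on $m=\sum(k_i+1)$, the case $m=1$ being trivial. The inductive hypothesis defines an $\infty$-functor $g$ on the $(m-2)$-category generated by all the atoms of $T_{\mathbf k}$ but the top one. We must show that the principal cell of $F(\hat y_1|\cdots|\hat y_p)$ has the source and target prescribed by $g$.

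Let $B'$ have the same cells as $B$ in dimensions $\le m-1$, exactly one $m$-cell from any $(m-1)$-cell to any parallel one, and only identities above. Let $\pi\colon B\to B'$ be the canonical $\infty$-functor. Then $\pi g$ extends uniquely to $g'\colon T_{\mathbf k}\to B'(Fa_0,Fa_p)$.

Let $W$ be the $\infty$-category with objects $0,\dots,p$, with
$$W(i,j)=\mathcal O_{k_{i+1}}\times\cdots\times\mathcal O_{k_j}\qquad(i\le j),$$
and with $W(i,j)$ empty for $i>j$. The $y_i$ define an $\infty$-functor $\bar y\colon W\to A$, and $W[0,\dots,p]=T_{\mathbf k}$. Take $g'$ as the component at $(0,\dots,p)$. At the other strictly increasing sequences, which are shorter, take $\pi G\bar y$. By 1.1.4 this defines an oplax functor $H\colon W\to B'$.

Let $\mathrm{pr}_i\colon W\to\Sigma\mathcal O_{k_i}$ be the projection sending the objects $<i$ to $0$ and the others to $1$. Let $K\subset NW$ consist of the simplices $x$ such that each $\mathrm{pr}_ix$ has the form $q\phi$, for an order-preserving map $\phi$ with values in $[k_i+1]$.

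This simplicial subset is stable. If $\phi(k)=k_i+1$, then $\phi\mu=\phi$, so $q\phi\zeta_{j,k}=q\phi\sigma$. Otherwise $q\phi\mu$ is constant, so $q\phi\zeta_{j,k}=q\phi\rho$.

The morphisms $N_lH$ and $N\pi\circ F\circ N\bar y$ send slender simplices to thin ones and agree on vertices. Let $\hat w_1|\cdots|\hat w_r$ be a non-slender normal simplex of $K$, of dimension $<m$. By Lemma 2.2.3, its sequence of objects is strictly increasing and no $w_l$ is degenerate.

- If $r<p$, both morphisms give it the same principal cell, by Proposition 2.2.4 and $(*)$.
- If $r=p$, each $w_l$ is a face of the identity simplex of $\mathcal O_{k_l}$, by the definition of $K$. Not all of them are the whole simplex. The principal cells agree by Proposition 2.2.4 and the definition of $g$.

By Proposition 2.3.3, the two morphisms agree on $K$ in dimensions $<m$.

Now let $x=\hat w_1|\cdots|\hat w_p$, where $w_l$ is the identity simplex of $\mathcal O_{k_l}$. It lies in $K$, so its two images have the same boundary and thus have parallel principal cells. One is the image of the top atom under $g'$, by Proposition 2.2.4. The other is the image under $\pi$ of the principal cell of $F(\hat y_1|\cdots|\hat y_p)$. Since $\pi$ is bijective on cells of dimension $<m$, the lemma follows. ∎

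**3.3.** The maps $g_{\mathbf y}$ are compatible with simplicial operators $\phi_i$ acting on the $y_i$. Indeed, $g_{\mathbf y\phi}$ and $g_{\mathbf y}\circ T(\phi)$ agree on $\partial T$, and on every inner atom $(U_i)$ such that each $\phi_i$ is injective on $U_i$. On the other inner atoms, the first gives an identity by Lemma 2.2.3. The second gives an identity because $T(\phi)$ kills the basis element. Now apply 3.1.

Suppose next that $y_i$ is thin. Then $g_{\mathbf y}$ sends to an identity every atom whose $i$-th simplex factor is the whole of $[k_i]$. For inner atoms, this follows from Lemma 2.2.3. On each face of $\partial T_{\mathbf k}$, the map $g_{\mathbf y}$ factors through $T(\mathbf y)$, and $y_i$ factors through a $(k_i-1)$-category, so the claim follows from A.2. By Lemma A.3, $g_{\mathbf y}$ factors through the tensor product in which $\mathcal O_{k_i}$ is replaced by $\bar{\mathcal O}_{k_i}$.

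Apply A.4 to each $A(a_{i-1},a_i)$ in turn. Since $\otimes$ preserves colimits in each variable, there is a unique $\infty$-functor
$$G\colon A[\mathbf a]\to B(Fa_0,Fa_p)\qquad\text{with}\qquad G\circ T(\mathbf y)=g_{\mathbf y}\ \text{ for all }\mathbf y.$$
It satisfies (C0), (C1) and $(*)$ by construction.

It remains to check (N). For $p=1$, it holds because $F$ preserves degenerate edges. For $p\ge2$, compose both sides of an identity of (N) with $T(\mathbf y)$, where the relevant $y_i$ is the vertex $\mathrm{id}$. The two sides agree on $\partial T_{\mathbf k}$ by (C0), (C1) and (N) in smaller length. The left side sends inner atoms to identities by Lemma 2.2.3. So does the right side, since $I\to D_0$ kills $e$ and $\vee$ kills $e\otimes e$. They are equal by 3.1, and the induction is complete.

**3.4.** By $(*)$ and Proposition 2.2.4, the morphisms $N_lG$ and $F$ give the same principal cell to every normal simplex. Proposition 2.3.3, with $K=NA$, shows that $N_lG=F$.

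Suppose that also $N_lG'=F$. By Proposition 2.2.4, $G\circ T(\mathbf y)$ and $G'\circ T(\mathbf y)$ agree on inner atoms. They agree on $\partial T_{\mathbf k}$ by induction on $p$. The maps $T(\mathbf y)$ are jointly epimorphic, so $G=G'$.

Together with Proposition 2.1.2, this proves our main result.

**Theorem 3.5.** *Let $1\le n\le\infty$ and let $A$ and $B$ be $n$-categories. Then $G\mapsto N_lG$ is a bijection from the normalised oplax $n$-functors $A\to B$ onto the simplicial morphisms $NA\to NB$ that send slender simplices to thin simplices. Thus $N_l$ is an isomorphism of categories*
$$\widetilde{n\text{-}\mathcal Cat}\;\cong\;n\text{-}\mathcal Cat_\Delta .$$

**Remark 3.6.** Slender simplices of dimension $\le2$ are degenerate. For $n=2$ the condition is therefore empty, and we recover [BFB05].

For $n=3$ we recover the category of [Ga20]. His three conditions say that certain thin $3$-simplices $x$ have thin images. In the first family $x_{01}$ and $x_{23}$ are thin, in the second $x_{01}$ and $x_{012}$, and in the third $x_{23}$ and $x_{123}$. All of them satisfy the hypothesis of Proposition 2.1.2, so our morphisms satisfy his conditions.

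Conversely, let $F$ satisfy his conditions. In [Ga20, §4] the principal cell of the image of a $3$-simplex $x$ is written as a whiskered composite of four $3$-cells, one for each subdivision of $[3]$. If $x$ is slender, each of them is an identity by his normalisation conditions.

## 4. Strictification

**4.1.** Fix $1\le n\le\infty$. For an $n$-category $A$, let $\tilde A$ be the quotient of $c_nNA$ in which the principal cells of the slender simplices become identities. By Theorem 3.5 there is an oplax functor $\eta\colon A\to\tilde A$ through which every normalised oplax $n$-functor out of $A$ factors by a unique $n$-functor. Hence $A\mapsto\tilde A$ is left adjoint to the inclusion $n\text{-}\mathcal Cat\to\widetilde{n\text{-}\mathcal Cat}$. We denote the counit by $\varepsilon\colon\tilde A\to A$, so that $\varepsilon\eta$ is the identity.

If $A$ is a $1$-category, its slender simplices are degenerate, so $\tilde A=c_nNA$. For $A$ without split monomorphisms or split epimorphisms, the cells of this category are described in [Ga20, §5]. We need no such hypothesis below.

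**Theorem 4.2.** *For every $1$-category $A$ and every $1\le n\le\infty$, the $n$-functor $\varepsilon\colon c_nNA\to A$ is a Thomason equivalence. More precisely, the nerve of $\tilde A\times_A(a\backslash A)$ is weakly contractible for every object $a$.*

*Proof.* Suppose first that $A$ has an initial object $o$. Then $o\backslash NA\to NA$ is an isomorphism, so $N_l\eta$ lifts to a morphism
$$NA\to o\backslash N\tilde A\cong N(o\backslash\tilde A).$$
Since $o\backslash\tilde A$ is an $n$-category, we obtain by adjunction a section of $o\backslash\tilde A\to\tilde A$. Thus $N\tilde A$ is a retract of the contractible simplicial set $o\backslash N\tilde A$.

In general, put $E=a\backslash A$ and $P=A(a,-)$. For an $n$-category $B$, define an $n$-category $\Pi B$ over $A$ as follows. Its objects are the pairs $(b,\beta)$, where $b$ is an object of $A$ and $\beta\colon P(b)\to\operatorname{Ob}B$ is a map. Its hom-categories are
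$$\Pi B\bigl((b,\beta),(b',\beta')\bigr)=\coprod_{f\colon b\to b'}\ \prod_{u\in P(b)}B\bigl(\beta(u),\beta'(fu)\bigr),$$
and composition is componentwise. For an $n$-category $X$ over $A$, the $n$-functors $X\to\Pi B$ over $A$ are the same as the $n$-functors $X\times_AE\to B$.

An oplax functor $A\to\Pi B$ over $A$ assigns a cube in a hom-category of $B$ to each string of composable arrows $b_0\to\dots\to b_p$ and each $u\in P(b_0)$. Such pairs are exactly the strings of composable arrows of $E$, and the axioms become those of an oplax functor $E\to B$. We get bijections, natural in $B$,
$$\operatorname{Hom}(\tilde A\times_AE,B)\cong\operatorname{Hom}_A(\tilde A,\Pi B)\cong\operatorname{Oplax}_A(A,\Pi B)\cong\operatorname{Oplax}(E,B)\cong\operatorname{Hom}(\tilde E,B).$$
So $\tilde A\times_AE\cong\tilde E$. As $E$ has an initial object, its nerve is weakly contractible by the first part. Theorem A (see A.5) concludes. ∎

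**Corollary 4.3.** *Let $C$ be an $n$-category, $A$ a $1$-category and $F\colon NA\to NC$ a weak homotopy equivalence. Then both $n$-functors in the induced span*
$$A\xleftarrow{\ \varepsilon\ }c_nNA\longrightarrow C$$
*are Thomason equivalences.*

*Proof.* The unit $NA\to Nc_nNA$ is a section of $N\varepsilon$, hence a weak equivalence. Its composite with the nerve of the second $n$-functor is $F$. ∎

This applies to the category of elements $A=\Delta/NC$ and the last vertex map [Ci19, Proposition 7.3.15]. It also applies to the subdivision of that category. The latter case, for $n=3$, is the conjecture of [Ga20, §5].

The hypothesis on $A$ in Theorem 4.2 cannot be relaxed to $2$-categories.

**Proposition 4.4.** *Let $n\ge4$ and $A=B^2\mathbb Z$. Then $\varepsilon\colon\tilde A\to A$ is not a Thomason equivalence.*

*Proof.* The nerve of $B^k\mathbb Z$ is the standard $K(\mathbb Z,k)$. The cup square $NA\to NB^4\mathbb Z$ sends a $4$-simplex $x$ to the product of the principal cells of $x_{[0,2]}$ and $x_{[2,4]}$. If $x$ is slender, one of these vanishes. The cup square is therefore a simplicial oplax morphism, and it defines $\psi\colon\tilde A\to B^4\mathbb Z$. Concatenating two copies of the $2$-simplex $1$ gives a $4$-simplex whose principal cell $\xi$ in $\tilde A$ satisfies $\psi(\xi)=1$.

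The $n$-category $\tilde A$ is generated by the principal cells of the simplices $\eta x$. It has one object and one $1$-cell. Its $2$-cells are invertible, since $\eta$ is strict on hom-categories. Every $3$-simplex of $NA$ is thin and has thin edges, so its image under $\eta$ is thin by Proposition 2.1.2. Hence all $3$-cells of $\tilde A$ are identities.

It follows that $\xi$ is an endomorphism of the identity of an invertible $2$-cell $\theta$. All iterated sources and targets of $\theta^{-1}*_1\xi$ are then identities of the object. This cell defines a morphism $\Delta^4/\partial\Delta^4\to N\tilde A$, whose composite with $N\psi$ generates $\pi_4K(\mathbb Z,4)$. So $\pi_4N\tilde A\ne0$, whereas $\pi_4NA=0$. ∎

**Remark 4.5.** For $n\ge4$, the counit is thus a Thomason equivalence on all $k$-categories if and only if $k\le1$. We do not know whether it is always one for $n=3$.

## Appendix. Steiner theory, tensor products and nerves

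**A.1.** We use Steiner's functor $\nu$ from augmented directed complexes to $\infty$-categories [Ste04, Theorems 5.6 and 6.1]. It is fully faithful on strong Steiner complexes, and for such a complex $L$ the $\infty$-category $\nu L$ is freely generated by the atoms $\langle b\rangle$ of the basis. We identify $L$ with $\nu L$. A cell whose top chain is zero is an identity.

The chains $\langle b\rangle_{r}^0$ and $\langle b\rangle_{r}^1$ are the negative and positive parts of $d\langle b\rangle_{r+1}^\varepsilon$. Descending induction on $r$ gives the following **criterion**. Suppose that a morphism $f$ sends $b$ to a basis element, and that $f\langle b\rangle^0_r$ and $f\langle b\rangle^1_r$ have disjoint supports for all $r<|b|$. Then $f\langle b\rangle=\langle fb\rangle$.

The oriental $\mathcal O_m$ corresponds to the normalised chain complex of $\Delta^m$. The basis of $I=\mathcal O_1$ is $0,1,e$, with $de=1-0$. The suspension $\Sigma X$ has two objects $0,1$, and its only non-trivial hom-category is $\Sigma X(0,1)=X$. It is strong Steiner if $X$ is, and its atoms of positive dimension are the suspensions of those of $X$.

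**A.2.** The Gray tensor product is a biclosed monoidal structure on $\infty$-categories, with unit $D_0$. On strong Steiner complexes it is the usual tensor product of complexes [AM20, Theorem A.15]. By density of Joyal's category $\Theta$, the tensor product of an $r$-category and an $s$-category is an $(r+s)$-category. Atoms are given by
$$\langle b\otimes b'\rangle_r^\varepsilon=\sum_{i+j=r}\langle b\rangle_i^\varepsilon\otimes\langle b'\rangle_j^{\varepsilon+i},$$
with superscripts modulo $2$ [Ste04, Example 3.10]. So a tensor product of maps preserving top atoms preserves the top atom. In a cube, this formula reads as follows.

**(A.2.1)** The chain $\langle e\cdots e\rangle_r^\varepsilon$ is the sum of the words with $r$ letters $e$ in which every other letter is congruent modulo $2$ to $\varepsilon$ plus the number of letters $e$ preceding it.

For $k\ge1$, let $\bar{\mathcal O}_k$ be the quotient of $\mathcal O_k$ making the top atom an identity.

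**Lemma A.3.** *Let $U$ and $V$ be strong Steiner and let $k\ge1$. If $f\colon U\otimes\mathcal O_k\otimes V\to Y$ sends every atom $\langle u\otimes(0\dots k)\otimes v\rangle$ to an identity, then it factors through $U\otimes\bar{\mathcal O}_k\otimes V$.*

*Proof.* Let $b$ be the top basis element of $D_l$, with $l\ge1$. We claim that if $g\colon D_l\otimes V\to Y$ sends every $\langle b\otimes v\rangle$ to an identity, then $g$ is an identity $l$-cell of the internal hom from $V$ to $Y$.

Precompose $g$ with the epimorphism induced by the map $I\otimes D_{l-1}\to D_l$ that sends the two ends to the source and the target. We get an oplax transformation $\alpha\colon h\Rightarrow h'$ on $D_{l-1}\otimes V$ whose components at atoms are identities. We use the explicit description of such transformations [AM20, Appendix B]. The component at a composite is a whiskered composite of the components at its factors, so all components are identities. The component at an $i$-cell $z$ goes from
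$$\alpha_{t_{i-1}z}*_{i-1}\cdots*_1\alpha_{t_0z}*_0h(z)\quad\text{to}\quad h'(z)*_0\alpha_{s_0z}*_1\cdots*_{i-1}\alpha_{s_{i-1}z}.$$
Hence $h=h'$ and $\alpha$ is the identity transformation, which proves the claim. The claim with the factors exchanged is dual.

By the claim, the adjoint of $f$ on $U\otimes\mathcal O_k$ sends each $\langle u\otimes(0\dots k)\rangle$ to an identity. By its dual, the adjoint of $f$ on $\mathcal O_k$ sends the top atom to an identity. ∎

**A.4.** We use two parts of Verity's theorem [Ve08, Theorem 266].

First, the nerve with its thin simplices is fully faithful. In other words, an $\infty$-functor $X\to Y$ is the same as a family of $\infty$-functors $\mathcal O_k\to Y$, indexed by the simplices of $NX$ and compatible with simplicial operators, in which those indexed by thin simplices factor through $\bar{\mathcal O}_k$.

Second, for $0<i<m$ call an $m$-simplex *$i$-admissible* if all its faces containing $\{i-1,i,i+1\}$ are thin. An $i$-admissible simplex of $NX$ is determined by its $i$-horn, that is, by its faces $d_l$ with $l\ne i$.

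**A.5.** For a vertex $o$ of a simplicial set $X$, the slice $o\backslash X$ has as $m$-simplices the $(m+1)$-simplices of $X$ starting at $o$. It is contractible. For an object $o$ of an $n$-category $C$ there is an $n$-category $o\backslash C$ over $C$ with $N(o\backslash C)\cong o\backslash NC$ [AM20, Chapters 6–8].

Theorem A for $\infty$-categories [AM18] states that $X\to C$ is a Thomason equivalence if the nerve of $X\times_C(o\backslash C)$ is weakly contractible for every object $o$.
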